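\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\sH}{\mathsf H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\jz}{\langle z\rangle}

\begin{document}

\title{\bf Quasinormal Modes from the Penrose Limit of Photon Rings:\\ A Proof without Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the Penrose limit of a photon ring gives true quasinormal modes of a stationary axisymmetric black hole. The metric need not be separable, circular, reflection symmetric or close to Kerr, and it need not be analytic except near infinity. We require a non-degenerate horizon and an unstable ring of saddle type which is the only trapped null geodesic with its impact parameter. For large azimuthal number $m$, the scalar quasinormal frequencies within any fixed distance of $m\Omega$, where $\Omega$ is the orbital frequency, are simple and in one-to-one correspondence with those of the plane wave. They have asymptotic expansions to all orders in $1/m$, fixed by the Taylor series of the metric at the ring. The plane wave in general rotates at a rate $w$, and its precession frequency and Lyapunov exponent obey $\nu^2-\lambda^2=R_{\mu\nu}k^\mu k^\nu+2w^2$. We give a pointwise test for the trapping hypothesis and apply it to Kerr--Newman and to a non-circular family.
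\end{abstract}

\section{Introduction}

A high frequency wave around a black hole lingers near the bound photon orbits and leaks away at the rate at which neighbouring rays diverge. This picture underlies the relation between quasinormal modes (QNMs) and null geodesics \cite{FM,Cardoso,Yang}. Fransen gave it a geometric form by replacing the neighbourhood of the orbit with its Penrose limit, a plane wave on which the wave equation reduces to oscillators \cite{Fransen}; see also \cite{KS}. Giataganas, Kehagias and Riotto used a Killing--Yano tensor to find this limit for the equatorial rings of separable black holes with one free radial function \cite{GKR}. Recently Palomino Ylla, Takagi, Yoo and Ishibashi removed separability from the local computation, for metrics that are circular and reflection symmetric \cite{PTYI}. Corrections in the inverse angular momentum have been computed for Kerr and Schwarzschild \cite{Dolan,Ghosh}.

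The Penrose limit computations are local. A QNM, however, is defined by conditions at the horizon and at infinity, and the limit discards both. Its frequency is an eigenvalue of a non-selfadjoint problem, so an approximate solution does not guarantee a nearby eigenvalue. Nor does a local computation exclude further modes. Rigorous asymptotics of individual modes are known for spherical black holes \cite{SBZ} and for slowly rotating Kerr--de Sitter \cite{Dy12}, and they rest on separation of variables. For small stationary perturbations of Kerr--de Sitter, a band of modes with a counting law is known \cite{Dy15}.

In this work we prove the correspondence for individual modes, with no symmetry beyond stationarity and axisymmetry and no small deformation parameter. Under the assumptions (A1)--(A3) of section 3, the scalar quasinormal frequencies near $m\Omega$ are exactly
\begin{equation}\label{main}
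\omega_{m\bn}\sim m\Omega+\Big(n_1+\frac12\Big)\nu-i\Big(n_2+\frac12\Big)\lambda+\sum_{j\ge1}\frac{\omega^{(j)}_{\bn}}{m^j}~,\qquad m\to\infty~,
\end{equation}
where $\bn=(n_1,n_2)$ is a pair of non-negative integers. The first three terms are the plane wave spectrum. We show that each of these modes exists and is simple, that there are no others nearby, and that the error is $O(1/m)$.

We also compute $\lambda$ and $\nu$ for an arbitrary ring. The limit along an orbit of a Killing field is known to be a homogeneous plane wave \cite{Philip}, and such waves were classified in \cite{BO}. In a non-circular spacetime its profile can rotate. This modifies both the vacuum equality $\lambda=\nu$ of \cite{Fransen,GKR} and the relation $\nu^2-\lambda^2=R_{\mu\nu}k^\mu k^\nu$ of \cite{PTYI}.

The proof has three steps. Estimates at the horizon and at infinity show that a QNM is controlled by its size at the ring and has no part incoming to the ring. An estimate uniform in $m$ then carries this information down to distances $m^{-1/2}$, so that a true mode has a non-zero Penrose limit. Finally the problem reduces to a finite matrix. The first step follows Vasy's method \cite{Vasy,DZ}, which Stucker combined with complex scaling for Kerr \cite{Stucker}. The last is a Grushin reduction \cite{SZ}. The closest results in spirit concern Schr\"odinger operators: Sj\"ostrand treated non-degenerate critical points of analytic potentials \cite{Sj}, and Bony, Fujii\'e, Ramond and Zerzeri treated maxima of smooth ones \cite{BFRZ}. A photon ring has one stable and one unstable direction, our coefficients are only smooth, and our operator is not elliptic, so we give a direct argument.

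Section 2 describes rotating plane waves, section 3 specifies the black holes, and section 4 derives their Penrose limit. We prove \eqref{main} in section 5, apply it in section 6 and discuss it in section 7. Two appendices contain the estimates.

\section{Null Geodesics and Oscillators in Rotating Plane Waves}

Let $\sH$ be a constant symmetric $2\times2$ matrix, $w$ a constant, and $JX=(-X^2,X^1)$. Consider
\begin{equation}\label{pw}
ds^2=2\,du\,dv+2w\,du\,(X^1dX^2-X^2dX^1)+\sH_{ij}X^iX^j\,du^2+d\vec X^2~.
\end{equation}
In the coordinates $e^{wuJ}X$ this is a Brinkmann plane wave, with profile and Ricci tensor
\begin{equation}\label{brink}
A(u)=e^{wuJ}(\sH-w^2)e^{-wuJ}~,\qquad R_{uu}=-{\rm Tr}\,A=2w^2-{\rm Tr}\,\sH~.
\end{equation}
The transverse geodesic equation and its Hamiltonian are
\begin{equation}\label{ham}
\ddot X+2wJ\dot X=\sH X~,\qquad q=\tfrac12|\Pi-wJX|^2-\tfrac12\sH_{ij}X^iX^j~.
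\end{equation}
Solutions $X\propto e^{\Lambda u}$ require $\det(\Lambda^2+2w\Lambda J-\sH)=0$, that is
\begin{equation}\label{char}
\Lambda^4+(R_{uu}+2w^2)\Lambda^2+\det\sH=0~.
\end{equation}

Suppose that $\det\sH<0$. The roots are then $\pm\lambda$ and $\pm i\nu$ with $\lambda,\nu>0$, and phase space splits into two invariant symplectic planes. In suitable linear canonical coordinates $z=(y_1,\eta_1,y_2,\eta_2)$,
\begin{equation}\label{nf}
q=\frac\nu2\,(y_1^2+\eta_1^2)+\lambda\,y_2\eta_2~.
\end{equation}
The first term has a plus sign because the quadratic form \eqref{ham} has three positive directions.

We denote Weyl quantization by a hat. For a field proportional to $e^{ip_vv-i\sigma u}$ with $p_v>0$, the wave equation on \eqref{pw} becomes $\hat q\,\Phi=\sigma\Phi$ after rescaling $X$ by $\sqrt{p_v}$. The last term of \eqref{nf} acts as $-i\lambda(y_2\partial_{y_2}+\frac12)$. With $\varphi_n$ the normalized Hermite functions, the solutions that are smooth in $y_2$ are
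\begin{equation}\label{model}
\Phi_\bn=\varphi_{n_1}(y_1)\,y_2^{n_2}~,\qquad \sigma_\bn=\Big(n_1+\frac12\Big)\nu-i\Big(n_2+\frac12\Big)\lambda~.
\end{equation}
Indeed, each Hermite component solves an Euler equation in $y_2$, whose only smooth solutions are monomials. The $\sigma_\bn$ are distinct. This description of the inverted oscillator is familiar from Ruelle resonances \cite{FT}. We will derive the smoothness in $y_2$ from the boundary conditions of the black hole.

\section{Black Holes, Photon Rings and Quasinormal Modes}

We take a smooth Lorentzian metric $g$ on $\mathbb R_t\times(r_1,\infty)\times S^2$, with $dt$ timelike and with Killing fields $T=\partial_t$ and $Z=\partial_\phi$. No field equation is imposed. Our first two assumptions say that $g$ describes an asymptotically flat black hole.

\begin{itemize}
\item[(A1)] The surface $r=r_h>r_1$ is a non-degenerate future Killing horizon of $K=T+\Omega_HZ$. That is, $\mu=-g(K,K)$ has the sign of $r-r_h$ near it, and $\nabla\mu=2\kappa K$ on it with a constant $\kappa>0$. At every point of the exterior $r>r_h$, some combination of $T$ and $Z$ is timelike.
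\item[(A2)] For large $r$ we have $g^{rt}=g^{r\theta}=g^{r\phi}=0$, as in Boyer--Lindquist coordinates. There the Cartesian components of $g^{-1}$ extend holomorphically in $r$ to a sector around the positive axis, in which they tend to their Minkowski values with all angular derivatives.
\end{itemize}

A photon ring is an exterior orbit of $k=T+\Omega Z$ which is a null geodesic. Put
\begin{equation}
F=g(k,k)~,\qquad L=g(k,Z)~.
\end{equation}
By (A1) the value $L_0$ of $L$ on the ring is not zero, and we orient $\phi$ so that $L_0>0$. Since $\nabla_kk=-\frac12\nabla F$ and $ZF=0$, the ring equations are $F=0$ and $dF=0$. Let $x^1,x^2$ be coordinates in the $(r,\theta)$ plane with $x=0$ and $g^{ij}=\delta^{ij}$ on the ring, and set
\begin{equation}\label{hess}
\sH_{ij}=\tfrac12\,\partial_i\partial_jF\big|_{x=0}~.
\end{equation}

\begin{itemize}
\item[(A3)] There is a ring with $\Omega>0$ and $\det\sH<0$. Up to time translations, it is the only null geodesic with impact parameter $1/\Omega$ that stays in a spatially compact part of the exterior for all time.
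\end{itemize}

Here $\Omega>0$ means that the ring has positive energy. Nothing is assumed about geodesics with other impact parameters, which may be chaotic or stably trapped.

We consider scalar fields $e^{-i\omega t}\psi$ with $\partial_\phi\psi=im\psi$, and write
\begin{equation}
h=\frac1m~,\qquad \omega=m\Omega+\sigma~,\qquad P(\sigma)=-h^2e^{i\omega t}\,\Box_g\,e^{-i\omega t}~.
\end{equation}
The boundary conditions are imposed in the standard way \cite{Vasy,DZ,Stucker}. We cut off the spatial slice slightly inside the horizon, at $\mu=-\mu_0$. Beyond a large radius $R_1$ we continue $P$ to a contour $re^{i\vartheta(r)}$ with $\vartheta>0$, on which outgoing waves decay. Then $\omega$ is a quasinormal frequency if $P(\sigma)\psi=0$ has a non-zero solution that is smooth across the horizon and square integrable on the contour. It is simple if $P^{-1}$ has there a first order pole with residue of rank one.

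\section{The Penrose Limit}

\subsection{The Plane Wave Metric}

With $\tilde\phi=\phi-\Omega t$, the one-form dual to $k$ is
\begin{equation}
k^\flat=F\,dt+L\,(d\tilde\phi+\mathcal A_i\,dx^i)~,\qquad \mathcal A_i=\frac{g_{ti}+\Omega g_{\phi i}}{L}~.
\end{equation}
We define the twist of the ring by
\begin{equation}\label{twist}
w=\tfrac12L_0\,(\partial_1\mathcal A_2-\partial_2\mathcal A_1)\big|_{x=0}~.
\end{equation}
A local shift of $\phi$ by a quadratic polynomial in $x$ arranges that $L\mathcal A_idx^i=w(x^1dx^2-x^2dx^1)+O(x^2)$. On the ring the vectors $\partial_i$ are then orthogonal to $k$, so $g_{ij}=\delta_{ij}$ there. We substitute
\begin{equation}\label{scale}
t=u~,\qquad \tilde\phi=\epsilon^2v/L_0~,\qquad x=\epsilon X~.
\end{equation}
The terms $d\tilde\phi^2$ and $d\tilde\phi\,dx^i$ are $O(\epsilon^3)$. Hence $\epsilon^{-2}g$ converges smoothly to \eqref{pw}, with $\sH$ and $w$ given by \eqref{hess} and \eqref{twist}. The scaling preserves the transverse geodesic deviation along the ring, which characterizes the Penrose limit \cite{BBOP}. It also preserves $R_{uu}=R_{\mu\nu}k^\mu k^\nu=:R_{kk}$.

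Invariantly, $2w=dk^\flat(e_1,e_2)$ for an orthonormal pair $e_1,e_2$ orthogonal to $T$ and $Z$. In a circular spacetime these planes are integrable, so $w=0$ by the Frobenius theorem. Then $A=\sH$, which for equatorial rings is the formula of \cite{PTYI}.

\subsection{Lyapunov Exponents and Precession Frequencies}

Since $u=t$, equation \eqref{char} gives the rates measured at infinity:
\begin{equation}\label{sum}
\nu^2-\lambda^2=R_{kk}+2w^2~,\qquad \lambda^2\nu^2=-\det\sH~.
\end{equation}
The null energy condition $R_{kk}\ge0$ therefore implies $\lambda\le\nu$, with equality only if $R_{kk}=w=0$. A traceless profile alone does not give $\lambda=\nu$. For vacuum black holes with a regular axis, the missing condition $w=0$ follows from the circularity theorem \cite{Wald}.

The same energy condition makes $\det\sH<0$ automatic for every exponentially unstable ring; for the circular case compare \cite{CBH}. If $H_1,H_2$ are the eigenvalues of $\sH$, the discriminant of \eqref{char} as a quadratic in $\Lambda^2$ is
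\begin{equation}
(R_{kk}+2w^2)^2-4\det\sH=(H_1-H_2)^2+8w^2R_{kk}\ge0~.
\end{equation}
The two values of $\Lambda^2$ are thus real, and their sum is non-positive. One of them is positive if and only if $\det\sH<0$.

\section{From the Plane Wave to the Quasinormal Modes}

This section establishes the following statement.

\medskip\noindent
{\bf Theorem.} {\it Assume (A1)--(A3). Let $D\subset\mathbb C$ be a closed disc with no $\sigma_\bn$ on its boundary. For all sufficiently large $m$, the quasinormal frequencies with azimuthal number $m$ in $m\Omega+D$ consist of exactly one simple frequency $\omega_{m\bn}$ for each $\sigma_\bn\in D$. Each has the asymptotic expansion \eqref{main}, whose coefficients depend only on $\bn$ and on the Taylor series of $g$ at the ring.}
\medskip

All estimates below are uniform for $\sigma\in D$ and small $h$. We write $\lesssim$ for an inequality up to such a uniform constant, and $O(h^\infty)$ for a quantity bounded by every power of $h$.

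\subsection{The Role of the Boundary Conditions}

The semiclassical symbol of $P$ is $p=g^{-1}(\zeta,\zeta)$, where $\zeta$ is a covector with $\zeta_t=-\Omega$. Our fields live on $\zeta_\phi=1$. Modulo rotations, the ring is a fixed point $\rho_0$ of the Hamilton flow of $p$. Let $\mathcal W$ be its unstable curve, including $\rho_0$.

Let $\|\cdot\|$ and $\|\cdot\|'$ be the $H^s$ and $H^{s-1}$ norms on the slice, with one factor of $h$ for each derivative. We take $s$ large, depending on $D$. Appendix A proves three facts.

\begin{itemize}
\item[(G1)] In the sector $m$, the map $P(\sigma):\{\psi\in H^s:P\psi\in H^{s-1}\}\to H^{s-1}$ is a holomorphic family of Fredholm operators of index zero, with smooth kernel.
\item[(G2)] If $A$ is a phase space cutoff which is non-zero at $\rho_0$, then $\|\psi\|\lesssim h^{-1}\|P\psi\|'+\|A\psi\|_{L^2}$.
\item[(G3)] If $B$ is a phase space cutoff supported near $\rho_0$ but away from $\mathcal W$, then there is a cutoff $A_0$, equal to one near $\rho_0$, with $\|B\psi\|_{L^2}\lesssim h^{-1}\|(1-A_0)P\psi\|'+O(h^\infty)\|\psi\|$. Close to $\rho_0$, the set $\mathcal W$ is a single arc.
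\end{itemize}

\subsection{The Massless Scalar Equation near the Ring}

The operator $|g|^{1/4}\Box_g|g|^{-1/4}$ equals $\partial_\mu g^{\mu\nu}\partial_\nu$ plus a function of $x$. Hence, near the ring, $P$ acts on $|g|^{1/4}e^{-im\phi}\psi$ with semiclassical Weyl symbol
\begin{equation}\label{symbol}
p-2h\sigma\,g^{-1}(dt,\zeta)+h^2\big(\sigma^2g^{tt}+V_0(x)\big)~,\qquad \zeta=d\tilde\phi+\xi_i\,dx^i~,
\end{equation}
with $V_0$ smooth. At $\rho_0$ we have $g^{-1}(dt,\zeta)=1/L_0$. By \eqref{scale}, the Taylor series of $L_0p/2$ starts with the form $q$ of \eqref{ham}, evaluated at $X=x/\sqrt{L_0}$ and $\Pi=\sqrt{L_0}\,\xi$.

Let $\rho$ be linear canonical coordinates in which this form is \eqref{nf}, and put $z=\rho/\sqrt h$. A unitary map $\mathcal U$ on $L^2(\mathbb R^2)$ implements this change exactly on Weyl symbols. It turns $L_0P/2h$ into an operator whose symbol tends to $q(z)-\sigma$ at fixed $z$.

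Fix a small $\delta>0$. Let $\Theta_1,\Theta_2,\Theta_3$ be non-increasing cutoff functions of $|\rho|/\delta$, supported in $|\rho|<\delta$. We take $\Theta_1=1$ near zero and $\Theta_{i+1}=1$ near the support of $\Theta_i$. We multiply the difference between the rescaled symbol and $q-\sigma$ by $\Theta_3$. This defines an operator on $\mathbb R^2$,
\begin{equation}
\cL=\hat q_h+\hat b_h~,
\end{equation}
where the real symbol $q_h$ comes from the first term of \eqref{symbol} and $b_h$ from the others.

Let $\Gamma^j$ be the class of symbols with $|\partial^\gamma a|\lesssim\jz^{j-|\gamma|}$, where $\jz^2=1+|z|^2$. The associated norms are $\|\Phi\|_j=\|(1+y^2-\partial_y^2)^{j/2}\Phi\|_{L^2}$. Since $\sqrt h\jz$ is bounded on the support of $\Theta_3$, Taylor's theorem gives
\begin{equation}\label{close}
q_h\in\Gamma^2~,\qquad b_h,\Theta_i\in\Gamma^0~,\qquad |q_h-q|+\jz\,|\partial(q_h-q)|\le C\delta\jz^2~,
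\end{equation}
with $C$ independent of $\delta$. It also gives, for every $l\ge1$,
\begin{equation}\label{taylor}
\cL=\hat q-\sigma+\sum_{j=1}^{l-1}h^{j/2}\cL_j+h^{l/2}\,\hat r_l~,\qquad r_l\in\Gamma^{l+2}~.
\end{equation}
The symbol of $\cL_j$ is a polynomial in $z$ and $\sigma$, of parity $(-1)^j$ in $z$.

With a fixed cutoff $\chi_*(x)$ equal to one over the region $|\rho|\le2\delta$, we attach to each field $\psi$ its magnified profile
\begin{equation}
\Phi=\hat\Theta_2\,\Psi~,\qquad \Psi=\mathcal U\big(\chi_*|g|^{1/4}e^{-im\phi}\psi\big)~.
\end{equation}
For each $h$, $\Phi$ is a Schwartz function. Its amplitudes on the modes \eqref{model} are
\begin{equation}
\pi_\bn(\Phi)=\frac1{n_2!}\,\partial_{y_2}^{n_2}\int\varphi_{n_1}(y_1)\,\Phi\,dy_1\Big|_{y_2=0}~,\qquad \pi_\bn(\hat q\,\Phi)=\sigma_\bn\pi_\bn(\Phi)~.
\end{equation}
Let $e_\bn$ be $\Phi_\bn$ times a cutoff in $y_2$ equal to one near zero, so that $\pi_\bk(e_\bn)=\delta_{\bk\bn}$. With $I=\{\bn:\sigma_\bn\in D\}$, we study the forced equation
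\begin{equation}\label{forced}
P(\sigma)\psi=\sum_{\bn\in I}c_\bn f_\bn~,\qquad f_\bn=\frac{2h}{L_0}\,e^{im\phi}|g|^{-1/4}\chi_*\,\mathcal U^{-1}e_\bn~.
\end{equation}
The sources satisfy $\|f_\bn\|'=O(h)$, and they are $O(h^\infty)$ away from $\rho_0$ in phase space.

\subsection{A Uniform Estimate}

The function
\begin{equation}
\tau=y_2^2/\jz^2
\end{equation}
is close to one far out along the unstable direction. Call a symbol $\chi$ {\it admissible} if it is a non-increasing smooth function of $\tau$, equal to one near $[0,\frac23]$ and supported in $\tau<\frac56$. Appendix B shows that, for $\delta$ small and $N$ large, all Schwartz functions obey
\begin{align}
\|\hat\chi\Phi\|_j&\lesssim\|\hat\chi_1\cL\Phi\|_j+\|\Phi\|_{-N-1}~,\label{in}\\
\|\hat\Theta_1\Phi\|_{-N}&\lesssim\|\hat\alpha\,\cL\Phi\|_0+\|\hat\chi\Phi\|_0+\|\Phi\|_{-N-1}~,\qquad \alpha=\Theta_1\jz^{-N}~.\label{out}
\end{align}
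Here $j$ is any sufficiently large number, $\chi$ and $\chi_1$ are admissible, and $\chi_1=1$ near the support of $\chi$.

For a solution of \eqref{forced} we have
\begin{equation}\label{local}
\cL\Phi=\sum_{\bn\in I}c_\bn e_\bn+\mathcal R~,\qquad \mathcal R=[\cL,\hat\Theta_2]\Psi+O(h^\infty)(\|\psi\|+|c|)~,
\end{equation}
where the last term is small in every norm $\|\cdot\|_j$. The commutator has order zero and lives on the support of $d\Theta_2$, where $|z|\sim h^{-1/2}$. Therefore
\begin{equation}\label{rem}
\|\mathcal R\|_{-l}\lesssim h^{l/2}(\|\psi\|+|c|)\quad\text{for every }l\ge0~.
\end{equation}
The support of $d\Theta_2$ is disjoint from that of $\alpha$. For small $\delta$, its intersection with $\tau\le\frac56$ is also separated from $\mathcal W$, which is tangent to the $y_2$ axis. By (G3), both $\hat\alpha\mathcal R$ and $\hat\chi_1\mathcal R$ are thus $O(h^\infty)(\|\psi\|+|c|)$ in every norm. Now \eqref{in} and \eqref{out} give
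\begin{equation}\label{half}
\|\hat\Theta_1\Phi\|_{-N}+\|\hat\chi\Phi\|_j\lesssim|c|+\|\Phi\|_{-N-1}+O(h^\infty)\|\psi\|~.
\end{equation}

On the support of $\Theta_1$ we have $\jz\lesssim h^{-1/2}$, so (G2) implies
\[
\|\psi\|\lesssim|c|+\|\hat\Theta_1\Phi\|_0\lesssim|c|+h^{-N/2}\|\hat\Theta_1\Phi\|_{-N}+O(h^\infty)\|\psi\|~.
\]
On the support of $1-\Theta_1$ we have $\jz\gtrsim h^{-1/2}$, so $\|(1-\hat\Theta_1)\Phi\|_{-N}\lesssim h^{N/2}\|\psi\|$. Combining these with \eqref{half} and absorbing the $O(h^\infty)$ terms, we obtain for every $j$
\begin{equation}\label{key}
h^{N/2}\|\psi\|+\|\Phi\|_{-N}+\|\hat\chi\Phi\|_j\lesssim|c|+\|\Phi\|_{-N-1}~.
\end{equation}
The left side contains a stronger norm of $\Phi$ than the right side. This prevents a mode from disappearing in the Penrose limit.

Call a family $\Phi_h$ {\it tame} if $\|\Phi_h\|_{-l}$ is bounded for some $l$, and $\hat\chi\Phi_h$ is bounded in Schwartz space for each admissible $\chi$. By nesting admissible cutoffs, one sees that operators with symbols in any $\Gamma^j$ preserve tameness.

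On the support of $1-\chi$, the symbol $(1+y_2^2)^j$ is elliptic in $\Gamma^{2j}$. Up to a smoothing operator, $1-\hat\chi$ therefore equals $(1+y_2^2)^j$ times an operator of order $-2j$, for every $j$. It follows that a tame family, multiplied by any compactly supported smooth function of $y_2$, is bounded in Schwartz space. In particular its amplitudes $\pi_\bn(\Phi_h)$ are bounded. If it converges as a tempered distribution, the limit is smooth in $y_2$ and the amplitudes converge.

When the right side of \eqref{key} is bounded, $\Phi$ is tame. By \eqref{rem} and the bound on $\hat\chi_1\mathcal R$, so is $h^{-l}\mathcal R$ for every $l$. Hence $\pi_\bn(\mathcal R)=O(h^\infty)$.

\subsection{Counting the Modes}

Let $d=(\pi_\bn(\Phi))_{\bn\in I}$. We claim that every solution of \eqref{forced} satisfies
\begin{equation}\label{apriori}
|c|+\|\Phi\|_{-N-1}\lesssim|d|~.
\end{equation}
If not, there is a sequence with $h\to0$ and $d\to0$ along which the left side equals one. By \eqref{key}, $\|\Phi\|_{-N}$ is bounded. Sets bounded in this norm are precompact in the norm $\|\cdot\|_{-N-1}$, so a subsequence of $(\sigma,c,\Phi)$ converges, and the limit has $(c,\Phi)\neq0$. The limit $\Phi$ is smooth in $y_2$. By \eqref{taylor} and \eqref{local} it obeys
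\[
(\hat q-\sigma)\Phi=\sum_{\bn\in I}c_\bn e_\bn~,\qquad \pi_\bn(\Phi)=0\quad(\bn\in I)~.
\]
Applying $\pi_\bn$ gives $c=0$. By section 2, $\Phi$ is then a multiple of some $\Phi_\bn$ with $\sigma_\bn=\sigma\in D$. This multiple is $\pi_\bn(\Phi)=0$, a contradiction.

Now consider the map
\begin{equation}
(\psi,c)\longmapsto\Big(P(\sigma)\psi-\sum_{\bn\in I}c_\bn f_\bn~,\ d\Big)~.
\end{equation}
It has index zero by (G1), and it is injective by \eqref{key} and \eqref{apriori}. It is therefore invertible, holomorphically in $\sigma$. For each $d$ there is thus a unique solution of \eqref{forced}, and we write $c=E_h(\sigma)d$. A QNM is a non-zero solution with $c=0$. The quasinormal frequencies are consequently the zeros of $\det E_h$, and by the Schur complement formula a simple zero is a simple frequency. If $I$ is empty, $P(\sigma)$ itself is invertible on $D$.

We apply $\pi_\bn$ to \eqref{local} and use \eqref{taylor} with $l=1$. Tameness bounds the remainder, and we find
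\begin{equation}\label{E}
E_h(\sigma)={\rm diag}(\sigma_\bn-\sigma)_{\bn\in I}+O(h^{1/2})~.
\end{equation}
The $\sigma_\bn$ are distinct. By Rouch\'e's theorem, $\det E_h$ has exactly one simple zero near each of them and no other zero in $D$. This proves the first part of the theorem.

\subsection{Corrections to All Orders}

Take the QNM near $\sigma_\bn$, and put $d_\bk=\pi_\bk(\Phi)$ for all $\bk$. By \eqref{E} we may normalize $d_\bn=1$, and then $\Phi$ is tame by \eqref{key} and \eqref{apriori}.

Composing $\pi_\bk$ with $y_i$ or $\partial_{y_i}$ gives a combination of amplitudes in which $k_i$ has changed by one. Hence $\pi_\bk\circ\cL_j=\sum_{\bk'}M^{(j)}_{\bk\bk'}(\sigma)\,\pi_{\bk'}$ is a finite sum, whose coefficients vanish unless $j+|\bk|+|\bk'|$ is even. Applying $\pi_\bk$ to \eqref{local} with $c=0$ gives, for every $\bk$ and $l$,
\begin{equation}\label{rec}
(\sigma-\sigma_\bk)\,d_\bk=\sum_{j=1}^{l-1}h^{j/2}\sum_{\bk'}M^{(j)}_{\bk\bk'}(\sigma)\,d_{\bk'}+O(h^{l/2})~.
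\end{equation}
For $\bk=\bn$ this determines $\sigma$. For $\bk\ne\bn$ it determines $d_\bk$, since $\sigma-\sigma_\bk$ stays away from zero. The right side carries a factor $h^{1/2}$. So if $\sigma$ and each $d_\bk$ have expansions up to $O(h^{i/2})$, they have expansions up to $O(h^{(i+1)/2})$. By induction they have complete expansions in $h^{1/2}$, determined uniquely by the $\cL_j$.

The formal recursion is invariant under $h^{1/2}\to-h^{1/2}$ combined with $d_\bk\to(-1)^{|\bk|+|\bn|}d_\bk$. Only integer powers of $h$ therefore occur in $\sigma$. This completes the proof of the theorem. The first correction is
\begin{equation}
\omega^{(1)}_\bn=\Big(M^{(2)}_{\bn\bn}+\sum_{\bk\neq\bn}\frac{M^{(1)}_{\bn\bk}M^{(1)}_{\bk\bn}}{\sigma_\bn-\sigma_\bk}\Big)\Big|_{\sigma=\sigma_\bn}~.
\end{equation}

\section{Application to Specific Black Holes}

\subsection{A Test for the Trapping Hypothesis}

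Suppose that, with $x^a=(t,\phi)$, the exterior metric is written as
\begin{equation}\label{kk}
ds^2=g_{ab}(dx^a+\mathcal B^a)(dx^b+\mathcal B^b)+\Sigma\Big(\frac{dr^2}{\Delta(r)}+d\theta^2\Big)~.
\end{equation}
The functions $g_{ab},\Sigma$ and the one-forms $\mathcal B^a$ on the $(r,\theta)$ plane may depend on both variables in any way. For a ring at $(r_0,\theta_0)$, define $U$ and $B$ by
\[
U=\frac{\Sigma F}{|\det g_{ab}|}~,\qquad d(\mathcal B^\phi-\Omega\mathcal B^t)=B\,dr\wedge d\theta~.
\]
The uniqueness required in (A3) holds if
\begin{equation}\label{test}
\begin{aligned}
&{\rm sgn}(r-r_0)\,\partial_rU>2|B|\sqrt U&&\text{wherever }U\ge0\text{ and }r\neq r_0~,\\
&U(r_0,\theta)<0&&\text{for }\theta\neq\theta_0~.
\end{aligned}
\end{equation}
To see this, put $\varrho=\int_{r_0}^rdr/\sqrt\Delta$ and use the Hamiltonian $\Sigma p/2$. The null geodesics in question obey
\[
\dot\varrho^2+\dot\theta^2=U~,\qquad \ddot\varrho=\sqrt\Delta\,\big(\tfrac12\partial_rU+B\dot\theta\big)~.
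\]
By \eqref{test}, $\varrho\ddot\varrho>0$ whenever $\varrho\neq0$. On a trapped geodesic $\varrho^2$ is then convex and bounded, hence constant, and hence zero. The second line of \eqref{test} forces $\theta=\theta_0$.

Assumption (A3) is also stable under small stationary axisymmetric changes of $g$ in a compact part of the exterior. The ring persists by the implicit function theorem, because $L_0\det\sH\ne0$. In a fixed ball around it, $y_2^2-\eta_2^2$ increases on $p=0$ at a rate comparable to the squared distance from the ring, so no other trajectory stays in the ball for all time. If arbitrarily small changes had further trapped geodesics, these would have points outside the ball. They would also lie in a fixed compact set, by the convexity shown in Appendix A. A limit of them would contradict (A3) for $g$.

\subsection{Kerr--Newman Black Hole}

Here $\Delta=r^2-2Mr+a^2+Q^2$ with $a^2+Q^2<M^2$, and $B=w=0$. Assumptions (A1) and (A2) hold in the usual coordinates that are ingoing near the horizon and Boyer--Lindquist far away. We cover both equatorial rings by allowing either sign of $a$. With $b=1/\Omega$ and $Y=r^2+a^2-ab$,
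\begin{equation}
b^2U=\frac{Y^2}{\Delta}-(b-a)^2-\cos^2\theta\Big(\frac{b^2}{\sin^2\theta}-a^2\Big)~,\qquad
b^2\partial_rU=\frac{Y\Delta'G}{\Delta^2}~,\qquad G=\frac{4r\Delta}{\Delta'}-Y~.
\end{equation}
On the ring $Y\ne0$, since otherwise $b=a$ and $Y=r^2$. Hence $G(r_0)=0$. In the exterior $\Delta<(r-M)^2$ and $r>M$, so
\[
G'=2r-\frac{2M\Delta}{(r-M)^2}>0~.
\]
Thus $Y(r_h)=-G(r_h)>0$. So $Y>0$ throughout the exterior, and $\partial_rU$ has the sign of $r-r_0$. The ring has positive energy, because its energy times $Y$ is minus the product of $k$ with the future timelike vector $(r^2+a^2)T+aZ$. Finally, $U=0$ on the ring reads
\[
r_0^2(b^2-a^2)=r_0^4+(2Mr_0-Q^2)(b-a)^2>0~.
\]
This gives the second line of \eqref{test}, and also $\det\sH<0$. The theorem therefore applies to both rings in the whole subextremal range, with
\begin{equation}
\lambda^2=\frac{2\Omega^2\Delta G'}{r^3}\Big|_{r_0}~,\qquad \nu^2=\frac{\Delta\,(1-a^2\Omega^2)}{r^4}\Big|_{r_0}~.
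\end{equation}
The first expression is the exponent found in \cite{GKR}. Schwarzschild, Reissner--Nordstr\"om and Kerr are special cases.

\subsection{A Non-Circular Black Hole}

Let $f=1-2M/r$, and let $\beta(r)$ be smooth with compact support in $r>2M$. Consider
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\theta^2+r^2\sin^2\theta\,\big(d\phi+\beta(r)\sin\theta\,d\theta\big)^2~.
\end{equation}
This metric is smooth on the axis and satisfies (A1) and (A2). We do not impose an energy condition on it. Its functions $F$ and $U$ are those of Schwarzschild, so $r_0=3M$, $\Omega^2=1/(27M^2)$ and $\sH={\rm diag}(\Omega^2,-\Omega^2)$. However, $B=\beta'\sin\theta$ and $w=\beta'(3M)/6$. From
\[
U\le\frac{\Omega^2(r-3M)^2(r+6M)}{r-2M}~,\qquad \partial_rU=\frac{2\Omega^2r^2(r-3M)}{(r-2M)^2}~,
\]
we see that \eqref{test} holds whenever $|\beta'|<\Omega r^2(r-2M)^{-3/2}(r+6M)^{-1/2}$. This allows any $|w|<\Omega/2$. The quasinormal frequencies then obey \eqref{main}, and \eqref{brink} and \eqref{sum} give
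\begin{equation}
\lambda^2=\sqrt{\Omega^4+4w^4}-2w^2~,\qquad \nu^2=\sqrt{\Omega^4+4w^4}+2w^2~.
\end{equation}
The effective potential alone would give $\lambda=\nu=\Omega$. The twist changes the damping rate at leading order.

\section{Discussions}

We have shown that the Penrose limit of a photon ring determines all scalar quasinormal modes near $m\Omega$ at large $m$. Hidden symmetries play no part in this. Apart from the behaviour at the horizon and at infinity, the only global input is that no other light ray with the same impact parameter is trapped.

Two consequences concern the exact spectrum. First, two black holes that satisfy (A1)--(A3) and agree near the ring have frequencies $\omega_{m\bn}$ that differ by $O(m^{-\infty})$, however different they are elsewhere. Second, the fundamental mode obeys
\begin{equation}
\lim_{m\to\infty}4\,{\rm Re}\big[(\omega_{m00}-m\Omega)^2\big]=R_{kk}+2w^2~.
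\end{equation}
For $w=0$ this justifies the proposal of \cite{PTYI} to read the null energy at the ring from the frequencies. For a non-circular black hole the same quantity is only an upper bound on $R_{kk}$.

The theorem holds at fixed $n_1,n_2$, which in Kerr corresponds to bounded $\ell-|m|$. It does not say how large $m$ must be. It does not cover inclined orbits of the photon shell, extremal horizons, or fields with spin. For the latter, the transport of polarization along the ring enters at the same order as $\lambda$ and $\nu$, and it would be interesting to include it.

\appendix

\section{Appendix: Estimates at the Horizon and at Infinity}

We use four standard semiclassical estimates \cite[Appendix E]{DZ}, \cite[Section 2]{Vasy}. Each holds up to an error $O(h^\infty)\|\psi\|$.
\begin{itemize}
\item[(a)] Where $p$ is elliptic, $\psi$ is bounded microlocally by $P\psi$.
\item[(b)] Suppose ${\rm Im}\,p\le0$ near a segment of a trajectory of ${\rm Re}\,p$. Then $\psi$ at its end is bounded by $\psi$ at its start and by $h^{-1}P\psi$ along it. For real $p$ this holds in both directions.
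\item[(c)] At a radial source or sink at infinite momentum, $\psi\in H^s$ is bounded by $h^{-1}P\psi\in H^{s-1}$ nearby, if $s$ exceeds a threshold. The threshold is uniform for bounded ${\rm Im}\,\omega$. The dual estimate, for $P^*$ on $H^{1-s}$, requires in addition a bound on a punctured neighbourhood.
\item[(d)] Where $d\mu$ is timelike, the hyperbolic energy estimate carries bounds between level sets of $\mu$, up to the boundary $\mu=-\mu_0$.
\end{itemize}
Estimate (a) also applies to $-ih\partial_\phi-1$, which annihilates $\psi$. So we need only study the flow on $\mathcal C=\{p=0,\ \zeta_\phi=1\}$, with the momenta compactified. By (A1), $\mathcal C$ has no points at infinite momentum over the exterior. We orient all trajectories by increasing $t$.

\paragraph{Infinity.} By (A2) and the Cauchy estimates, $\partial g=o(1/r)$. Hence $r^2$ is strictly convex along null geodesics in a region $r\ge R_0$. Take $R_1>R_0$ large. Let $\vartheta$ vanish for $r\le R_1$ and be positive, non-decreasing and eventually constant beyond, with $\vartheta$ and $r\vartheta'$ small.

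The continuation divides the angular momenta by $e^{i\vartheta}$, and the radial momentum by a factor with argument at least $\vartheta$. The radial momentum appears in no cross term. The Cartesian coefficients acquire imaginary parts $o(1)\vartheta$ as $R_1\to\infty$. With $\vec\zeta$ the spatial momentum, this gives
\[
{\rm Im}\,p\le-c\,\vartheta\,|\vec\zeta|^2+o(1)\,\vartheta\,(1+|\vec\zeta|^2)~,\qquad c>0~.
\]
Also, ${\rm Re}\,p$ differs from $|\vec\zeta|^2-\Omega^2$ by a small multiple of $1+|\vec\zeta|^2$. So ${\rm Im}\,p\le0$ near ${\rm Re}\,p=0$, and $P$ is elliptic for $r>R_1$, uniformly at infinity. Since $\Omega>0$, the Hamilton flow increases $t$ in this region, as (b) requires.

\paragraph{The horizon.} Write $\nabla\mu=2\kappa K+\mu V$ with $V$ smooth. From $K\mu=0$ we get $g(K,V)=2\kappa$. Use $\mu$ as the radial coordinate, and split $\zeta=\xi\,d\mu+\zeta'$, where $\zeta'$ contains the time and angular components. Then
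\begin{equation}\label{hor}
p=\mu a_0\xi^2+2\xi\big(2\kappa\zeta'(K)+\mu\zeta'(V)\big)+g^{-1}(\zeta',\zeta')~,\qquad a_0=4\kappa^2+O(\mu)~.
\end{equation}
The quantity $\zeta'(K)$ is conserved. The last term is positive definite on the subspace $\zeta'(K)=0$ at $\mu=0$, and therefore also nearby. For small $\mu_0$ there are three consequences.

First, $d\mu$ is timelike for $-\mu_0\le\mu<0$, and $\mu$ decreases with $t$ along null geodesics there.

Second, every turning point with $0<\mu<\mu_0$ is a strict maximum of $\mu$. Indeed, $p=\partial_\xi p=0$ gives $\zeta'(K)=O(\mu)(|\xi|+|\zeta'|)$ and $g^{-1}(\zeta',\zeta')=\mu a_0\xi^2$. Hence $\zeta'=O(\sqrt\mu\,|\xi|)$, and along the Hamilton flow
\[
\ddot\mu=2\mu\,\big(a_0\xi+\zeta'(V)\big)^{\textstyle\cdot}=-2\mu a_0^2\xi^2\big(1+O(\sqrt\mu)\big)<0~.
\]

Third, put $\bar\zeta=\zeta'/\xi$. The term $\zeta'(K)$ in \eqref{hor} generates a rigid rotation about the axis, which preserves $|\bar\zeta|$. Up to this rotation and terms quadratic in $(\mu,\bar\zeta)$,
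\[
\xi^{-1}\dot{\bar\zeta}=4\kappa^2\bar\zeta~,\qquad \xi^{-1}\dot\mu=8\kappa^2\mu+4\kappa\bar\zeta(K)~.
\]
Moreover $\bar\zeta_t=-\Omega/\xi$, and $\dot t/\xi=4\kappa$ at $\mu=\bar\zeta=0$. So the two sets $\mathcal S_\pm=\{\mu=0,\ \bar\zeta=0,\ \xi=\pm\infty\}$ are a radial source and a radial sink, and both repel as $t$ increases.

\paragraph{The global flow.} Follow a trajectory in $\mathcal C$ in either time direction. Suppose it stays in a compact part of the exterior. Its limit set then consists of trapped geodesics, so it converges to $\rho_0$ by (A3).

Otherwise, by the two convexity statements, it reaches $r>R_1$ or ends up in $\mu<\mu_0$ with $\mu$ monotone. In the latter case it either reaches $\mu=-\mu_0$, which is possible only towards the future, or has a limit set on which $\mu$ is constant. By the first two consequences this constant is zero. A null geodesic tangent to the horizon is a generator, so the limit set lies in $\mathcal S_\pm$.

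Thus, towards the past, every trajectory converges to $\rho_0$, converges to $\mathcal S_\pm$, or enters $r>R_1$. Towards the future, every trajectory outside $\mathcal S_\pm$ converges to $\rho_0$, reaches $\mu=-\mu_0$, or enters $r>R_1$. The two branches of $\mathcal W$ must escape, since they would otherwise be trapped. They therefore do not return to a small enough neighbourhood of $\rho_0$, which is the last statement of (G3).

\paragraph{The estimates.} We use (c) at $\mathcal S_\pm$, (a) in $r>R_1$ and off $\mathcal C$, and the term $A\psi$ near $\rho_0$. By the description of the past, (b) and (d) carry these bounds everywhere. This proves (G2). The backward trajectories from a compact set disjoint from $\mathcal W$ stay away from $\rho_0$. For such a set neither $A\psi$ nor the source near $\rho_0$ is needed, which proves (G3).

For (G1), take a rotation invariant $A$ supported near $\rho_0$, and consider $P-iA^*A$. It is elliptic at $\rho_0$, and the added term has the sign required in (b), because $L_0>0$ makes the Hamilton flow increase $t$ there. Hence it obeys (G2) without the last term. Its adjoint obeys the dual estimate: we start from $\mu=-\mu_0$ with (d) and from the elliptic regions with (a), propagate towards the past with (b), and finish with the dual form of (c). The two estimates make $P-iA^*A$ invertible for small $h$. Since $A^*A$ is compact, $P$ is Fredholm of index zero. Its domain is independent of $\sigma$, because $\sigma$ enters only through terms of order at most one. Finally, (a)--(d) apply for every $s$ above the threshold, so elements of the kernel are smooth.

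\section{Appendix: Estimates at the Ring}

We use the Weyl calculus for the classes $\Gamma^j$ \cite[Sections 18.5--18.6]{Hor}. Products and commutators are given by products and Poisson brackets of symbols, up to terms two orders lower. The sharp G\aa rding inequality states that a non-negative $a\in\Gamma^{2j}$ satisfies $(\hat a\Phi,\Phi)\ge-C\|\Phi\|_{j-1}^2$. Here a dot denotes the derivative along the Hamilton flow of $q_h$, and $C_b$ is a bound for $|b_h|$.

Let $\alpha,\alpha_1\in\Gamma^j$ be real. Suppose that outside a fixed ball
\begin{equation}\label{cond}
-\alpha\dot\alpha+C\alpha^2q_h^2\jz^{-4}+\alpha_1^2\ge(C_b+1)\,\alpha^2~.
\end{equation}
If $\chi_1\in\Gamma^0$ equals one on the supports of $\alpha$ and $\alpha_1$, then for every $l$
\begin{equation}\label{mult}
\|\hat\alpha\Phi\|_0\lesssim\|\hat\alpha\cL\Phi\|_0+\|\hat\alpha_1\Phi\|_0+\mathcal E~,\qquad \mathcal E=\|\hat\chi_1\Phi\|_{j-1}+\|\Phi\|_{-l}~.
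\end{equation}
Indeed, since $q_h$ is real,
\[
{\rm Im}\,(\hat\alpha\cL\Phi,\hat\alpha\Phi)=(\hat a\Phi,\Phi)+O(\mathcal E^2)~,\qquad a=\alpha\dot\alpha+\alpha^2\,{\rm Im}\,b_h~.
\]
With $\alpha_2=\alpha q_h\jz^{-2}$, condition \eqref{cond} and the G\aa rding inequality give
\[
\|\hat\alpha\Phi\|_0^2\le\|\hat\alpha\cL\Phi\|_0\|\hat\alpha\Phi\|_0+C\|\hat\alpha_2\Phi\|_0^2+\|\hat\alpha_1\Phi\|_0^2+O(\mathcal E^2)~.
\]
Up to order $j-2$, the operator $\hat\alpha_2$ is a bounded operator times $\hat\alpha\cL$. This proves \eqref{mult}.

Along the flow of $q$ in \eqref{nf} we have exactly
\[
(\log\jz)^{\textstyle\cdot}=\lambda\,\frac{y_2^2-\eta_2^2}{\jz^2}~,\qquad \dot\tau\ge2\lambda\tau(1-\tau)~.
\]
The first expression is at least $\lambda/3$ for $\tau\ge\frac23$. The conditions $y_2=q=0$ force $z$ onto the $\eta_2$ axis, where it tends to $-\lambda$. By compactness of the sphere of directions, there are $c,C>0$ and a small $\tau_0>0$ such that, for large $|z|$,
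\begin{equation}\label{signs}
\begin{aligned}
-(\log\jz)^{\textstyle\cdot}+Cq_h^2\jz^{-4}&\ge c&&\text{for }\tau\le2\tau_0~,\\
\dot\tau&\ge c&&\text{for }\tau_0\le\tau\le\tfrac56~,\\
(\log\jz)^{\textstyle\cdot}&\ge c&&\text{for }\tau\ge\tfrac23~.
\end{aligned}
\end{equation}
These hold first with $q$ in place of $q_h$. By \eqref{close}, passing to $q_h$ changes each left side by $O(\delta)$, and we fix $\delta$ small enough to preserve them.

Let $\chi_0(\tau)$ be non-increasing, equal to one for $\tau\le\tau_0$ and to zero for $\tau\ge2\tau_0$. By the second line of \eqref{signs}, $\chi_0$ and all admissible $\chi$ are non-increasing along the flow for large $|z|$. We now make three choices in \eqref{mult}.

{\it The incoming direction.} Take $\alpha=\chi_0\jz^j$ and $\alpha_1=0$. The first line of \eqref{signs} gives \eqref{cond} for all large $j$. So, for admissible $\chi$,
\begin{equation}\label{s1}
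\|\hat\chi_0\Phi\|_j\lesssim\|\hat\chi\cL\Phi\|_j+\|\hat\chi\Phi\|_{j-1}+\|\Phi\|_{-l}~.
\end{equation}

{\it The intermediate directions.} For any real $j$, take $\alpha=\chi e^{-C_1\tau}\jz^j$ and $\alpha_1=C_2\chi_0\jz^j$. For large $C_1$, the second line of \eqref{signs} gives \eqref{cond} on $\tau\ge\tau_0$. For large $C_2$ it also holds on $\tau\le\tau_0$. We apply the resulting estimate repeatedly to its own error term, with nested admissible cutoffs, until the order of that term falls below $-l$. This gives
\begin{equation}\label{s2}
\|\hat\chi\Phi\|_j\lesssim\|\hat\chi_1\cL\Phi\|_j+\|\hat\chi_0\Phi\|_j+\|\Phi\|_{-l}~.
\end{equation}
Insert \eqref{s2} at order $j-1$ into \eqref{s1}. The term $\|\hat\chi_0\Phi\|_{j-1}$ is absorbed by interpolation between the orders $j$ and $-l$. Using \eqref{s2} once more, with $l=N+1$, we obtain \eqref{in}.

{\it The outgoing direction.} Take $\alpha=\Theta_1\jz^{-N}$, $\alpha_1=C_2\chi\jz^{-N}$ and $\chi_1=1$. On $\tau\ge\frac23$ the radius $|z|$ increases, so $\dot\Theta_1\le0$ and $-\alpha\dot\alpha\ge Nc\,\alpha^2$. Thus \eqref{cond} holds there once $Nc\ge C_b+1$. On $\tau\le\frac23$ it holds for large $C_2$. Then \eqref{mult} gives \eqref{out}.

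\end{document}
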